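\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\ks}{\operatorname{KS}}
\newcommand{\arf}{\operatorname{Arf}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}

\title{Nielsen realization in odd prime order for topological four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, simply-connected topological four-manifold, and let $g$ be an automorphism of its intersection form of odd prime order $p$. If $g$ fixes a class whose square is prime to $p$, then $g$ is induced by a homeomorphism of order $p$. More precisely, we determine exactly which $g$ are induced by such a homeomorphism with an isolated fixed point. In particular, every topological mapping class of the $K3$ surface of prime order $p\ge5$ has a representative of order $p$.

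The proof uses Tate cohomology, equivariant handlebodies, and a periodic form of the Eilenberg swindle.
\end{abstract}

\maketitle

\section{Introduction}

A finite group of orientation-preserving symmetries of a closed, simply-connected four-manifold $M$ is represented on the intersection form of $M$. McCooey~\cite{McCooey} proved that the kernel of this representation is small: for a locally linear action with $b_2(M)\ge3$, it is a subgroup of $S^1\times S^1$. This paper is about the image. The automorphism group of the form is the group of isotopy classes of orientation-preserving homeomorphisms of $M$ (see \cite{Freedman, Quinn, GGHKP}). To ask which automorphisms come from periodic maps is therefore to ask Nielsen's realization question in dimension four. We show that in odd prime order the answer is affirmative for all but one type of module.

\begin{thm*}[\ref{main}]
Let $M$ be a closed, simply-connected topological four-manifold, and let $g$ be an automorphism of its intersection form of odd prime order $p$. The following are equivalent:
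\begin{enumerate}
\item Either $g$ fixes a class whose self-intersection is prime to $p$, or $H_2(M)$ is a projective $\bz[\lan g\ran]$-module.
\item $g$ is induced by a homeomorphism of order $p$ which has an isolated fixed point.
\item $g$ is induced by a homeomorphism of order $p$ which has an isolated fixed point $x$ and is locally linear on $M-\{x\}$.
\end{enumerate}
\end{thm*}

There is no hypothesis on the signature, the parity or the definiteness of the form, on its ideal class, or on the Kirby--Siebenmann invariant of $M$. Condition (1) holds whenever $g$ has nonnegative trace. It always holds after one connected sum with $\bc P^2$, and it holds for every $g$ of prime order $p\ge5$ on the $K3$ surface.

The theorem does not settle the whole Nielsen problem. We do not treat involutions, and the statement is false in composite order. When (1) fails, any action inducing $g$ is free or has a connected surface as its fixed-point set. The $G$-signature theorem can then forbid locally linear realizations, and we do not decide whether wild ones exist.

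The question of which automorphisms are induced by actions of prime order is raised in Edmonds's survey~\cite{Survey}. Edmonds~\cite{Construction} realized the identity by locally linear actions on every $M$. Edmonds and Ewing~\cite{EE} found necessary and sufficient conditions for realization by a locally linear action with only isolated fixed points. In their theorem $H_2(M)$ must be the sum of a trivial and a free module, and there are further signature and torsion conditions. The survey asks for an analogue which allows fixed surfaces. In the smooth category realization fails already for the $K3$ surface~\cite{BK, FL}.

We borrow two ideas. Prescribing a form by the linking of equivariant $2$-handles comes from \cite{Construction, EE}. Putting the remaining obstructions into a single wild fixed point comes from Kwasik and Schultz~\cite{KS} and Freedman and Quinn~\cite[Chapter 11]{FQ}. For sums of trivial and free modules, our theorem is close to what these two ideas give directly. The new features are cyclotomic summands, which force a fixed surface of positive genus, and nontrivial ideal classes, which the compact handlebodies cannot carry. We also control the Kirby--Siebenmann invariant in their presence.

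\subsection{Structure of the paper:}

Section~\ref{basic} contains the restrictions from Smith theory and some examples. Section~\ref{tools} states the results we need from four-dimensional topology, and Section~\ref{forms} contains the algebra. In Section~\ref{model} we build a smooth action whose form is the desired one plus an even form on a projective module. In Section~\ref{swindle} we show that the negative of any such error term can be placed at one fixed point. The last section cancels the error, adjusts the Kirby--Siebenmann invariant, and derives two corollaries.

\section{Basic results and examples}\label{basic}

Throughout, $G=\lan g\ran$ has odd prime order $p$. Write $\Lambda=\bz G$, let $I=(1-g)\Lambda$ be the augmentation ideal, and put $\nu=1+g+\dots+g^{p-1}$. A \emph{lattice} is a $\Lambda$-module which is free of finite rank over $\bz$. A \emph{form} is a lattice with a $G$-invariant, symmetric, $\bz$-valued bilinear pairing $x\cdot y$. With $\zeta=e^{2\pi i/p}$, the lattice $I$ is isomorphic to $\bz[\zeta]$.

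\begin{thm}[Diederichsen, Reiner; see {\cite[\S34]{CR}}]\label{reiner}
Every lattice $V$ is a direct sum of $t$ copies of $\bz$, of $c$ nonzero ideals of $\bz[\zeta]$, and of $r$ projective modules of rank one. It is determined by $t$, $c$, $r$ and an ideal class of $\bz[\zeta]$, which is additive under direct sums. Every ideal class occurs for a projective module of rank one.
\end{thm}

Thus $V=\bz^t\oplus V'$, and there is a projective module $P$ with
\begin{equation}\label{stable}
V'\oplus P\cong I^c\oplus\Lambda^s.
\end{equation}
The Tate groups $\hat H^0(V)=V^G/\nu V$ and $\hat H^{-1}(V)=\ker\nu/(1-g)V$ are $\bff_p$-vector spaces of dimensions $t$ and $c$. The trace of $g$ is $t-c$, and $V$ is projective exactly when $t=c=0$.

For any continuous action of $G$ on a closed, simply-connected four-manifold, the fixed-point set is a finite union of points and closed orientable surfaces. This follows from Smith theory and the fact that homology manifolds of dimension at most two are manifolds~\cite[Chapter V]{Bredon}. The next result is due to Edmonds~\cite{Aspects}. We recall the proof to show that it needs no local linearity.

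\begin{prop}\label{smith}
Let $G$ act on a closed, simply-connected four-manifold $M$ with nonempty fixed-point set $\Phi$, and let $t,c$ be the invariants of $H_2(M)$. Then $b_0(\Phi)+b_2(\Phi)=t+2$ and $b_1(\Phi)=c$.
\end{prop}

\begin{proof}
A fixed point $x$ gives a section of the Borel fibration, and a generator of $H^4_G(M,M-\{x\})$ gives an equivariant lift of the orientation class. So the integral Borel spectral sequence collapses. In high degrees $H^*_G(M)\cong H_G^*(\Phi)$. In high even degree, the left side has a filtration with quotients $\bff_p$, $\hat H^0(H^2(M))$ and $\bff_p$, and the right side is $H^0(\Phi;\bff_p)\oplus H^2(\Phi;\bff_p)$. In high odd degree the two sides are $\hat H^{-1}(H^2(M))$ and $H^1(\Phi;\bff_p)$.
\end{proof}

In particular, an action with an isolated fixed point has $t>0$ or $c=0$.

\begin{eg}
Local linearity cannot be expected in the main theorem. Let $\omega$ be an automorphism of order three of the positive definite $E_8$ form with no nonzero fixed vector. Then $g=\omega\oplus1$ on $E_8\oplus\lan1\ran$ has $t=1$ and $c=4$, so the theorem realizes it. Any realization fixes one point and one surface $F$. If it were locally linear, the $G$-signature theorem~\cite[14B]{Wall} would give
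$$-3=\pm\tfrac13+\tfrac43\,F\cdot F,$$
which is impossible because $F\cdot F\ge0$.

The automorphism $\omega$ itself has $t=0$ and $c=4$, and lies outside the theorem. A locally linear realization would fix a single null-homologous surface, giving $-4=0$.
\end{eg}

\begin{eg}
The order must be prime. Let $\phi$ act on $E_8\oplus\lan1\ran^5\oplus\lan1\ran$ by $\omega$, a five-cycle, and the identity. It has order $15$ and fixes a class of square one. Suppose it is induced by a homeomorphism of order $15$.

The element $\phi^3$ has order five and $c=0$. Its Borel spectral sequence collapses for parity reasons, so its fixed-point set $\Phi$ is nonempty. The proof of Proposition~\ref{smith} is natural with respect to $\phi^5$. Hence the Brauer character of $\phi^5$ on $H^0(\Phi;\bff_5)\oplus H^2(\Phi;\bff_5)$ is $2-4+1=-1$. But this is a permutation module, so its character is nonnegative.
\end{eg}

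\section{Tools from four-dimensional topology}\label{tools}

We collect here three known results. Let $\sigma$ denote the signature and $\ks$ the Kirby--Siebenmann invariant.

\begin{thm}[\cite{Freedman}, {\cite[10.1, 10.7]{FQ}}]\label{freedman}
An isometry between the forms of two closed, simply-connected, oriented four-manifolds with the same $\ks$ is induced by a homeomorphism. If the form is even, then $\ks\equiv\sigma/8\pmod 2$. A closed, oriented four-manifold with fundamental group $\bz$ and Euler characteristic zero is homeomorphic to $S^1\times S^3$.
\end{thm}

\begin{thm}[{\cite[10.3]{FQ}}; see also \cite{PRT}]\label{split}
Let $X$ be a connected, oriented four-manifold, possibly noncompact, with fundamental group $G$ or $G\times\bz$. Let $a_1,b_1,\dots,a_k,b_k\in\pi_2(X)$ have equivariant intersection numbers
$$\lambda(a_i,a_j)=\lambda(b_i,b_j)=0,\qquad\lambda(a_i,b_j)=\delta_{ij}.$$
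Then $X\cong X'\#k(S^2\times S^2)$, with $a_i,b_i$ as the standard classes of the summands.
\end{thm}

Both groups are good in the sense of \cite{FQ}. Neither has elements of order two, so the usual hypothesis on self-intersection numbers follows from the one on $\lambda$.

\begin{thm}[Rokhlin; Freedman and Kirby~\cite{FK}]\label{rokhlin}
Let $\Sigma$ be an oriented characteristic surface in a smooth, closed, simply-connected four-manifold $Z$. Then
$$\sigma(Z)\equiv\Sigma\cdot\Sigma+8\arf(\Sigma)\pmod{16}.$$
\end{thm}

Here $\arf(\Sigma)$ is the Arf invariant of a quadratic function $q$ on $H_1(\Sigma;\bz_2)$, defined as follows. Span a simple closed curve $\gamma\subset\Sigma$ by an immersed orientable surface $D$ which leaves $\Sigma$ normally. Then $q(\gamma)$ is the number of interior intersections of $D$ with $\Sigma$, plus the obstruction to extending the normal field of $\gamma$ in $\Sigma$ to a normal field on $D$, modulo two.

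\section{Invariant forms}\label{forms}

A form $L$ has two pairings with values in $\bff_p$:
$$S(x,y)=x\cdot y\ \text{ on }\hat H^0(L),\qquad
A(x,y)=\sum_{k=0}^{p-1}k\,(x\cdot g^ky)\ \text{ on }\hat H^{-1}(L).$$
They are well defined, since $x\cdot\nu y=p\,x\cdot y$ when $x$ is invariant, and $A(x,(1-g)y)=\nu x\cdot y=0$ when $\nu x=0$. The pairing $S$ is symmetric. Replacing $k$ by $-k$ shows that $A$ is skew, and hence alternating.

\begin{lem}\label{pairings}
If $L$ is unimodular, then $S$ and $A$ are nondegenerate. In particular $c$ is even, and $t>0$ if and only if some invariant class has square prime to $p$.
\end{lem}

\begin{proof}
The same formulas pair the Tate groups of any lattice with those of its dual, and it is enough to show that these pairings are perfect. By \eqref{stable} we need only check $\bz$ and $I$. The first case is clear. For $I$, pair $1-g$ with the functional which takes the coefficient of the identity. The result is $-1$.
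\end{proof}

The \emph{transfer} of a bilinear pairing $B$ is $\tr B=\sum_kB(g^k\,\cdot\,,g^k\,\cdot\,)$.

\begin{lem}\label{transfer}
Let $\Delta$ be an invariant symmetric pairing on $\bz^a\oplus I^c\oplus\Lambda^s$ for which $S$ and $A$ vanish. Then $\Delta$ is the transfer of a symmetric pairing.
\end{lem}

\begin{proof}
We first show, block by block, that $\Delta$ is a transfer. Every invariant pairing of $\Lambda$ with a lattice is a transfer. Every invariant pairing of $\bz$ with $I$ is zero. On $\bz\times\bz$ the transfers are the multiples of $p$.

An invariant pairing $b$ on $I\times I$ is determined by
$$\beta=\sum_k b\bigl(1-g,g^k(1-g)\bigr)g^k\in I.$$
The restrictions of invariant pairings on $\Lambda\times\Lambda$ are transfers, and they give all $\beta$ in $(2-g-g^{-1})\Lambda=I^2$. An element $\sum\beta_kg^k$ of $I$ lies in $I^2$ exactly when $\sum k\beta_k\equiv0\pmod p$. This is the vanishing of $A$ on the block.

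So $\Delta=\tr B$ for some $B$. Then $2\Delta=\tr(B+B^T)$ and $p\Delta=\tr\Delta$. Hence $\Delta$ is the transfer of the symmetric pairing $\Delta-\frac{p-1}2(B+B^T)$.
\end{proof}

Let $\mathcal H$ be the hyperbolic form $\Lambda\oplus\Lambda^*$, with the evaluation pairing.

\begin{lem}\label{complement}
If $E$ is an even unimodular form on a projective module, there is a form $E'$ with $E\oplus E'\cong\mathcal H^k$ for some $k\ge1$.
\end{lem}

\begin{proof}
Choose $K$ with $E\oplus K\cong\Lambda^k$, and extend the pairing by zero on $K$. No element of $G$ interchanges two vectors of the standard $\bz$-basis of $\Lambda^k$, and the diagonal entries are even. So $x\cdot y=\psi(x,y)+\psi(y,x)$ for some invariant pairing $\psi$.

Define an endomorphism $u$ of $E$ by $ux\cdot y=\psi(x,y)$. In $E\oplus(-E)$, the submodules $\{(x,x)\}$ and $\{(ux,ux-x)\}$ are isotropic and complementary. Hence $E\oplus(-E)$ is the evaluation form on $E\oplus E^*$. Adding the evaluation form on $K\oplus K^*$ gives $\mathcal H^k$.
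\end{proof}

\section{A smooth model}\label{model}

Fix a unimodular form $V$ with $t>0$ or $c=0$, and choose $P$ as in \eqref{stable}. Give $V\oplus P$ the pairing which extends that of $V$ by zero.

\begin{prop}\label{handlebody}
There is a smooth, compact, simply-connected $G$-manifold $N$, with $G$ acting freely on $\partial N$, whose intersection form is $V\oplus P$. If $t>0$, its fixed-point set consists of $t-1$ points and a surface $F$ of genus $c/2$, with $[F]\in V$. If $t=0$, its fixed-point set is one point. In each case $N$ is obtained by attaching $2$-handles to a neighborhood $U$ of one fixed component, which is $F$ when $t>0$.
\end{prop}

\begin{proof}
Suppose first that $t>0$.

\smallskip\noindent\emph{Step 1: Generators.}
By Lemma~\ref{pairings}, $S$ has an orthogonal basis. Since $SL_t(\bz)\to SL_t(\bff_p)$ is onto, the summand $\bz^t$ of $V$ has a basis $x_1,\dots,x_t$ with $x_i\cdot x_j\equiv0$ for $i\ne j$ and $x_i\cdot x_i\not\equiv0\pmod p$. Put $v=x_1+\dots+x_t$. Then $v,x_1,\dots,x_{t-1}$ is also a basis, and $v\cdot x_i$ is prime to $p$.

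Let $z_1,\dots,z_s$ be a basis of $\Lambda^s$, and let $y_1,\dots,y_c$ be a basis of $I^c$ over $\bz[\zeta]$. The map $GL_c(\bz[\zeta])\to GL_c(\bff_p)$ is onto, because elementary matrices lift and the unit $1+\zeta+\dots+\zeta^{k-1}$ reduces to $k$. So we may choose the $y_j$ to give $A$ any prescribed nonsingular alternating matrix.

\smallskip\noindent\emph{Step 2: A first approximation.}
Let $U$ be the oriented disk bundle of Euler number $v\cdot v$ over a closed oriented surface $F$ of genus $c/2$. Let $g$ rotate the fibers through $2\pi/p$. We attach three kinds of $2$-handles, over disjoint parts of $F$.

(a) For each $i<t$ choose a disk $D_i\subset F$. The part of $\partial U$ over it is $S^1\times D_i$. Put $k=v\cdot x_i$, and attach a handle along the invariant knot
$$\{(u^k,\epsilon u^p):|u|=1\}\subset S^1\times D_i.$$
Use the framing $x_i\cdot x_i$, measured in the boundary of the ball $D^2\times D_i$.

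In the coordinates given by this framing, $g$ acts near the knot by $(u,w)\mapsto(\zeta^au,\zeta^bw)$, with $a\not\equiv0\pmod p$. We have $b\equiv0$ only for framings lifted from the quotient. Those are multiples of $p$, since linking numbers are multiplied by $p$ on taking preimages. So the action extends linearly over the handle, with one fixed point, and is free on the new boundary. The handle gives an invariant class, which we call $x_i$. Orient it so that $[F]\cdot x_i=k$.

(b) For each $j\le s$ choose another disk, and put $l=v\cdot z_j$. Attach a free orbit of handles along the translates of $\{(u^l,\epsilon u)\}$, with any framing. This gives a free summand with a generator $z_j$ such that $[F]\cdot z_j=l$.

(c) Choose curves $\gamma_1,\dots,\gamma_c$ on $F$ forming a standard symplectic basis, and trivialize $U$ near them. Lift $\gamma_j$ to $\partial U$ at angle $0$ if $j$ is odd, and at angle $\pi/p$ if $j$ is even. Attach a free orbit of handles along the translates of each lift, with any framing.

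The resulting manifold $N$ is simply connected. Let $y_j$ be the class formed from the cores of a handle over $\gamma_j$ and of its translate by $g$, joined by the annulus which meets each fiber over $\gamma_j$ in a chord. The class $\nu y_j$ is represented by a torus which bounds in $U$, so $\nu y_j=0$. The exact sequence of $(N,U)$ now gives
$$H_2(N)=\bz[F]\oplus\bz^{t-1}\oplus I^c\oplus\Lambda^s,$$
with generators $[F]$, $x_i$, $y_j$ and $z_j$.

We compute $A$. If $\gamma_i$ and $\gamma_j$ are disjoint, then $A(y_i,y_j)=0$. If they cross, then $y_i\cdot g^ky_j$ counts the crossings of two chords in the fiber over the crossing point. The chords cross for two consecutive values of $k$, with opposite signs, so $A(y_i,y_j)=\pm1$. Choose the $y_j$ of Step 1 to have this same matrix. Identify $H_2(N)$ with $V\oplus P$ by sending $[F]$ to $v$ and matching the other generators.

Let $\Delta$ be the desired pairing minus the intersection pairing of $N$. It vanishes on $[F]$. For the $x_i$ and $z_j$ this holds by construction, and for the $y_j$ it holds because $\nu y_j=0$. Its pairings $S$ and $A$ also vanish.

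\smallskip\noindent\emph{Step 3: Correcting the linking.}
Let $C=H_2(N,U)$, the lattice with the handles as basis. The quotient $H_2(N)/\bz[F]$ embeds in $C$ as a direct summand over $\bz$. By Lemma~\ref{transfer}, $\Delta$ is the pullback of $\tr B$ for a symmetric pairing $B$ on $C$. Such a $B$ is a sum of terms
$$\pm h^*\otimes h^*\qquad\text{and}\qquad\pm(h^*\otimes h'^*+h'^*\otimes h^*),$$
where $h\ne h'$ are handles and the stars denote the dual basis.

For a term of the first kind, add one twist to the framing of the image of the attaching circle of $h$ in $\partial U/G$. For a term of the second kind, join the attaching circles of $h$ and $h'$ by an arc which embeds in $\partial U/G$. Push a finger along the arc and change a crossing, and do the same along all translates of the arc. Both moves are equivariant, can be made with either sign, and preserve the action on the handles.

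The homotopy of the attaching maps identifies the old homology with the new. A cycle is carried along by inserting the annuli traced out by the attaching circles. Its intersection numbers change only through the double points of these annuli and the changes of framing. So each move adds the transfer of the corresponding term to the pairing. After finitely many moves the form of $N$ is $V\oplus P$.

\smallskip
If $t=c=0$, take $U$ to be a four-ball with a linear action which is free on its boundary. Attach $s$ free orbits of handles along small unknots, and apply Step 3.
\end{proof}

\begin{prop}\label{closed}
The manifold $N$ lies in a smooth, closed, simply-connected $G$-manifold $M_1$ with the following properties:
\begin{enumerate}
\item $\fix(G,M_1)$ consists of $\fix(G,N)$ and one more isolated point.
\item The complement of $\fix(G,M_1)$ is simply connected.
\item The form of $M_1$ is an orthogonal sum $V\oplus E$, where $E$ is even and projective.
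\end{enumerate}
\end{prop}

\begin{proof}
The boundary $Y=\partial N$ is connected, with $H_2(Y)\cong P$ and $H_1(Y)\cong P^*$. Consider the spectral sequence
$$H_i(G;H_j(Y))\Rightarrow H_{i+j}(Y/G).$$
The rows $j=1,2$ vanish for $i>0$, and $H_0(G;P)$ is torsion-free. So $H_3(G)$ survives, and $[Y/G]$ is a generator of $H_3(G)\cong\bz_p$.

Let $w\in V/2V$ be the characteristic element of $V$. As a class in $H_2(N;\bz_2)\cong H^2(N,Y;\bz_2)$, it is a lift of $w_2(N)$. It is therefore the relative Stiefel--Whitney class of a unique spin structure on $Y$. Since $w$ is invariant, so is this structure. Since $p$ is odd, it descends to $Y/G$.

For odd $p$ we have $\Omega_3^{\rm Spin}(BG)\cong H_3(G)$, and every generator is represented by a lens space. Choose a spin bordism over $BG$ from $Y/G$ to a lens space. By surgery, make it connected with fundamental group $G$. Its universal cover $W$ is a simply-connected cobordism from $Y$ to a linear $S^3$. Put
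$$M_1=N\cup W\cup D^4.$$
This proves (1).

Turned upside down, $N-\operatorname{int}U$ is obtained from $Y$ by attaching $2$-handles. So $\pi_1(Y)$ maps onto the fundamental group of the free part of $N$. It dies in $W$, and (2) follows.

The form $V$ is unimodular, so it splits off the form of $M_1$ with an orthogonal complement $E$. Because $W$ is spin, $w$ is characteristic for $M_1$. Hence $E$ is even. By Proposition~\ref{smith}, $H_2(M_1)$ has the same invariants $t$ and $c$ as $V$. Hence $E$ is projective.
\end{proof}

\section{Projective forms at a single point}\label{swindle}

The form $E$ may have nonzero equivariant signature, and its module need not be stably free. We dispose of it by a swindle. To make the infinitely many surgeries disjoint, we obtain them all from one application of Theorem~\ref{split} in a compact manifold. The automorphism used below is familiar from the $K$- and $L$-theory of Laurent extensions~\cite{Ranicki}.

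\begin{prop}\label{cap}
Suppose $E\oplus E'=\mathcal H^k$, and let $G$ act freely and linearly on $S^3$. Then the action extends to a compact, simply-connected topological four-manifold $B$ with boundary $S^3$, which has exactly one fixed point and has form $E'\oplus\mathcal H^m$ for some $m$.
\end{prop}

\begin{proof}
Let $L=S^3/G$ and
$$X=(L\times S^1)\#k(S^2\times S^2),$$
with the sums taken away from $L\times\{1\}$. Then $\pi_1(X)=G\times\lan z\ran$. The second homology of the universal cover $\widetilde X$ is the orthogonal sum of the forms $z^jE\oplus z^jE'$, for $j\in\bz$.

Define $\alpha:\mathcal H^k\to H_2(\widetilde X)$ by $\alpha(e+e')=z^{-1}e+e'$. This is an isometric embedding, and the translates of its image by powers of $z$ are mutually orthogonal. So $\alpha$ takes the standard basis to classes which satisfy the hypothesis of Theorem~\ref{split}. We obtain a new splitting $X\cong X'\#k(S^2\times S^2)$.

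Let $R\subset X$ be the punctured copy of $k(S^2\times S^2)$ in this splitting. Its lifts to $\widetilde X$ form a locally finite family of free $G$-orbits $R_j$, with
$$H_2(R_j)=z^{j-1}E\oplus z^jE'.$$
Replacing all of them by balls gives $\widetilde X'$. The cover of $X'$ with fundamental group $\lan z\ran$ has Euler characteristic zero. So $\widetilde X'\cong S^3\times\br$, by Theorem~\ref{freedman}.

Let $\widetilde X_+$ be the half of $\widetilde X$ which is bounded by a lift of $L\times\{1\}$ and contains the original summands with $j\ge0$. Choose $J\ge1$ so that $R_j$ lies in its interior for all $j\ge J$. Replace these $R_j$ by balls, and call the result $B^\circ$. This is a simply-connected free $G$-manifold with boundary $S^3$. Its form is the orthogonal complement of the $H_2(R_j)$, $j\ge J$, in $H_2(\widetilde X_+)$, namely
$$\bigoplus_{j=0}^{J-2}z^j\mathcal H^k\ \oplus\ z^{J-1}E'.$$

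Only finitely many $R_j$ with $j<J$ meet $\widetilde X_+$. So outside a compact set, $B^\circ$ coincides with a neighborhood of one end of $\widetilde X'\cong S^3\times\br$. The one-point compactification $B$ of $B^\circ$ is therefore a manifold. The action extends to it and fixes the new point.
\end{proof}

\section{Proofs of the main results}

We first check that the smooth model leaves a choice of Kirby--Siebenmann invariant.

\begin{lem}\label{kirby}
Suppose that $V$ is odd and that $g$ acts nontrivially on it. Then $N$ can be chosen so that $\sigma(E)/8$ has either parity.
\end{lem}

\begin{proof}
The characteristic element $w$ is nonzero. If $t>0$ and $c=0$, we first arrange that $v\not\equiv w\pmod2$. In this case $V'$ is a nonzero projective module, and so contains a primitive invariant vector $y$. If necessary, replace $x_t$ by $x_t+py$ in Step 1 of Proposition~\ref{handlebody}. This changes $v$ modulo two and changes nothing modulo $p$.

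Since $p$ is odd, $w$ is the reduction of an invariant class $\tilde w\in H_2(N)$. We may take $\tilde w$ to be a sum of distinct elements from among $[F]$, the $x_i$ with $i<t$, and the $\nu z_j$. Represent it by a surface $\Sigma\subset N$ which meets each handle in its core or not at all. By Theorem~\ref{rokhlin},
$$\sigma(E)=\sigma(M_1)-\sigma(V)\equiv\tilde w\cdot\tilde w-\sigma(V)+8\arf(\Sigma)\pmod{16}.$$
The Arf invariant can be computed with spanning surfaces in $N$. So it suffices to change $\arf(\Sigma)$ without changing the form of $N$.

\smallskip\noindent\emph{Case 1: $\Sigma$ passes over a handle.}
Tie a small trefoil in the image of its attaching circle in $\partial U/G$, keeping the framing number. This ties $p$ trefoils upstairs, each in a circle used once by $\Sigma$.

Any surface which passes over the affected handles is carried into the new manifold by adding parallel copies of a Seifert surface of the trefoil. These copies are disjoint and have framing zero. So the intersection form is unchanged, as are the values of $q$ on the old curves of $\Sigma$. The surface $\Sigma$ gains $p$ punctured tori. On each of them $q$ is the mod two Seifert form of the trefoil, which has Arf invariant one. Since $p$ is odd, $\arf(\Sigma)$ changes.

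\smallskip\noindent\emph{Case 2: $\Sigma=F$.}
By our choice of $v$, we have $c>0$. Let $\varepsilon_j:C\to\bz$ be the sum of the coefficients of the handles over $\gamma_j$. It vanishes on the image of $H_2(N)$. The pairing $\varepsilon_j\otimes\varepsilon_j$ is produced by the moves of Step 3, using one twist and $(p-1)/2$ crossing changes. These moves leave the form of $N$ unchanged.

The curve $\gamma_j$ bounds an immersed disk made of a radial annulus, the trace of the moves, and the core of a handle. The interior of this disk misses $F$. The twist changes its framing obstruction by one, while the crossing changes do not affect that obstruction modulo two. So $q(\gamma_j)$ changes and the other $q(\gamma_i)$ do not. Since
$$\arf(F)=\sum_i q(\gamma_{2i-1})q(\gamma_{2i}),$$
both values can be attained.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed, simply-connected topological four-manifold, and let $g$ be an automorphism of its intersection form of odd prime order $p$. The following are equivalent:
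\begin{enumerate}
\item Either $g$ fixes a class whose self-intersection is prime to $p$, or $H_2(M)$ is a projective $\bz[\lan g\ran]$-module.
\item $g$ is induced by a homeomorphism of order $p$ which has an isolated fixed point.
\item $g$ is induced by a homeomorphism of order $p$ which has an isolated fixed point $x$ and is locally linear on $M-\{x\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $V=H_2(M)$. By Lemma~\ref{pairings}, condition (1) says that $t>0$ or $c=0$. So (2) implies (1), by Proposition~\ref{smith}. Clearly (3) implies (2).

Assume (1). Take $M_1=N\cup W\cup D^4$ and $E$ from Proposition~\ref{closed}, then $E'$ from Lemma~\ref{complement}, and then $B$ from Proposition~\ref{cap}. Form
$$M_2=N\cup W\cup B.$$
The action on $M_2$ is locally linear except possibly at the fixed point $x$ of $B$. The complement $M_2^\circ$ of its fixed-point set is simply connected, and its form is
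$$V\oplus E\oplus E'\oplus\mathcal H^m\cong V\oplus\mathcal H^{k+m}.$$

If there is a fixed surface $F$, then $[F]$ lies in $V$ and so is orthogonal to $\mathcal H^{k+m}$. In all cases, therefore, a hyperbolic basis of this summand lifts to $H_2(M_2^\circ)=\pi_2(M_2^\circ/G)$. By Theorem~\ref{split}, it is carried by a connected summand $(k+m)(S^2\times S^2)$ of $M_2^\circ/G$. Replace the $p$ lifts of the punctured summand by balls. The result is a closed, simply-connected $G$-manifold $M'$ with form $V$. Its action has the isolated fixed point $x$ and is locally linear elsewhere.

It remains to identify $M'$. The manifold $M_1$ is smooth, and $B\cup D^4$ has an even form. By additivity under connected sum,
$$\ks(M')=\ks(M_2)=\ks(B\cup D^4)\equiv\sigma(E')/8\equiv\sigma(E)/8\pmod2.$$
If $V$ is odd, Lemma~\ref{kirby} lets us arrange that $\ks(M')=\ks(M)$. If $V$ is even, this equality is automatic. By Theorem~\ref{freedman}, the identification of $H_2(M')$ with $V$ is induced by a homeomorphism $M'\to M$. Transporting the action along it proves (3).
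\end{proof}

\begin{cor}
Let $g$ be an automorphism of odd prime order $p$ of the intersection form of a closed, simply-connected four-manifold $M$.
\begin{enumerate}
\item If $g$ has nonnegative trace, it is induced by a homeomorphism of order $p$.
\item The automorphism $g\oplus1$ is always induced by a homeomorphism of order $p$ of $M\#\bc P^2$.
\item If $M$ is the $K3$ surface and $p\ge5$, then $g$ is induced by a homeomorphism of order $p$.
\end{enumerate}
\end{cor}

\begin{proof}
The trace is $t-c$, which gives (1). In (2) there is a fixed class of square one. For (3), suppose that $t=0$ and $c>0$. Then $22=(p-1)c+pr$, with $c$ even by Lemma~\ref{pairings}. This equation has no solution with $p\ge5$.
\end{proof}

Finally, when $\bz[\zeta]$ has class number one, the $G$-signature formula is the only obstruction to making these actions locally linear. This gives an existence theorem of Edmonds--Ewing type with a fixed surface of any genus.

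\begin{cor}
Let $p\le19$, and let $M$ and $g$ satisfy the conditions of Theorem~\ref{main}. Choose $M_1$ as in its proof. Suppose that the $G$-signature formula, applied to the fixed-point data of $M_1$, gives the value $\sign(g,H_2(M))$. Then $g$ is induced by a locally linear action on $M$ with those fixed-point data.
\end{cor}

\begin{proof}
For $p\le19$ the class number is one, so projective $\Lambda$-modules are free. The hypothesis says that $\sign(g,E)=0$. Hence the multisignature of $E$ is $n$ times the regular representation, for some integer $n$. This integer is the signature of the even unimodular form $E\otimes_\Lambda\bz$, so $8$ divides $n$. Take connected sums of $M_1$, along free orbits, with $|n|/8$ suitably oriented copies of the $E_8$ manifold. This enlarges $E$ to an even form with multisignature zero.

For a group of odd order, the Witt group $L^p_0(\bz G)$ of even forms on projective modules is detected by the multisignature~\cite{Bak}. So after further free sums with $S^2\times S^2$, the enlarged form is isomorphic to some $\mathcal H^l$. Remove it by Theorem~\ref{split}, as before. The resulting action is locally linear and has form $H_2(M)$. Its Kirby--Siebenmann invariant is $pn/8=\sigma(E)/8$ modulo two, which agrees with $\ks(M)$ by the choice of $M_1$. Theorem~\ref{freedman} completes the proof.
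\end{proof}

\end{document}
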